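# Walker's conjectures for all moduli and for skew shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and Liu proved Walker's conjectures on when a modular Schur function is a Schur function or a simple character. Their theorems concern a prime modulus and straight shapes. We classify the simple modular Schur characters for every modulus and every $q$-Schur algebra of rank at least the degree. We extend the core criterion to all skew shapes in a residue-coloured form, and deduce a classification of projective skew Specht modules. Explicit examples show that the colours cannot be dropped.

## 1. Introduction

Fix $k\ge2$. We use the notation of [Mac] for the ring $\Lambda$ of symmetric functions over $\mathbb C$. Let $\Theta$ be the ring automorphism with
$$\Theta(p_r)=p_r\quad(k\nmid r),\qquad \Theta(p_r)=(1-k)p_r\quad(k\mid r).$$
It is self-adjoint and commutes with the coproduct. The functions $\mathfrak h_r=\Theta(h_r)$ satisfy
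$$\sum_r\mathfrak h_rz^r=\prod_i\bigl(1+x_iz+\dots+(x_iz)^{k-1}\bigr).$$
The *modular Schur function* of a skew diagram $D$ is $\mathfrak s_D=\Theta(s_D)$.

### Previous results

Walker [Wa] proved that, for $k=p$ prime, $\mathfrak s_\lambda$ is a simple character of the general linear group in characteristic $p$ when $\lambda$ satisfies Carter's condition. Two of his conjectures were recently settled.

* Jing and Liu [JL1, Theorem F] proved Conjecture 4.7: if $k$ is an odd prime and $\mathfrak s_\lambda=s_\lambda$, then $\lambda$ is a $k$-core.
* They then proved Conjecture 4.6 [JL2, Corollary 6.18]: for $k=p$ prime and $n\ge|\lambda|$, the function $\mathfrak s_\lambda$ is a simple $GL_n$-character only if $\lambda$ satisfies Carter's condition. For odd $p$ their proof uses a reduction to Rouquier blocks.

To my knowledge these are the strongest earlier results on the two questions.

### All moduli

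Let $K$ be a field of characteristic $p\ge0$. Let $q\in K^\times$ be such that $k$ is the least positive integer with $1+q+\dots+q^{k-1}=0$. Put
$$\nu_{k,p}(h)=\begin{cases}1+v_p(h/k)&k\mid h,\\0&k\nmid h,\end{cases}$$
where $v_p$ is the $p$-adic valuation and $v_0=0$. A partition is *$(k,p)$-Carter* if $\nu_{k,p}$ of the hook length is constant down each column.

**Theorem 1.** *Let $n\ge d\ge1$, and let $F$ be a sum of Schur functions of degree $d$, for example a skew Schur function. Then $\Theta(F)(x_1,\dots,x_n)$ is the character of a simple module for the $q$-Schur algebra $S_q(n,d)$ over $K$ if and only if $F=s_\lambda$ for a $(k,p)$-Carter partition $\lambda$.*

The case $q=1$, $F=s_\lambda$ is the theorem of [JL2]. Our proof uses neither Rouquier blocks nor the classification of simple Specht modules with $k$-singular labels. Proposition 5 below computes the highest weight.

### Skew shapes

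Call a connected skew diagram *of core type* if it, or its rotation by $180^\circ$, is a translate of $\kappa/\nu$ with $\kappa$ a $k$-core.

Let $\mathcal N$ be the group of lower unitriangular complex matrices $T=(T_{a,b})_{a,b\in\mathbb Z}$ with $T_{a+k,b+k}=T_{a,b}$. It acts on $\mathbb C((z))$ by $Tz^b=\sum_aT_{a,b}z^a$. Put $Z=z^k$. Then $\mathcal C=1+Z\mathbb C[[Z]]$ is a central subgroup of $\mathcal N$. Each $T$ is $\mathbb C((Z))$-linear, and as such has a determinant $\det T\in\mathcal C$.

For $D=\lambda/\mu$, put
$$\tau_D(T)=\det\bigl(T_{\lambda_i-i,\ \mu_j-j}\bigr)_{1\le i,j\le\ell(\lambda)}.$$
Up to conventions, this is the *loop Schur function* of Lam and Pylyavskyy [LP], which refines $s_D$ by colouring boxes with their contents modulo $k$. If $T$ is multiplication by $\sum h_rz^r$, then $\det T=\prod_i(1-x_i^kz^k)^{-1}$. Hence, for such $T$,
$$\tau_D(T)=s_D,\qquad \tau_D(T/\det T)=\mathfrak s_D. \tag{1}$$
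Condition (c) below is therefore the coloured form of Walker's equation $\mathfrak s_D=s_D$.

**Theorem 2.** *For every skew diagram $D$ and every $k\ge2$, the following are equivalent.*

(a) *Every connected component of $D$ is of core type.*

(b) *$\tau_D(fT)=\tau_D(T)$ for all $f\in\mathcal C$ and $T\in\mathcal N$.*

*If $k\ge3$, they are equivalent to:*

(c) *$\tau_D(T/\det T)=\tau_D(T)$ for all $T\in\mathcal N$.*

*If $k=p$ is prime, they are equivalent to:*

(d) *The skew Specht module $S^D$ of the symmetric group is projective over a field of characteristic $p$.*

**Theorem 3.** *Let $k\ge3$. Condition (a) implies $\mathfrak s_D=s_D$. The converse holds if each component of $D$ is a straight shape, a rotated straight shape or a ribbon. For every $k\ge8$ the converse fails for the connected diagram*
$$D_k=(k,k,k,k-2,4,4,3,3)\,/\,(k-1,k-2,k-3,3,3,2,1).$$

Theorem 3 contains [JL1, Theorem F]. Together with Theorem 2, it gives for each prime $p\ge11$ a non-projective skew Specht module whose character vanishes on all $p$-singular classes. I do not classify all solutions of the uncoloured equation, and I do not know whether the converse holds for all $D$ when $3\le k\le7$.

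### The skew Murnaghan–Nakayama rule

We also remove the commutativity hypothesis from [JL1, Theorem A]. Let $(H,H^\vee)$ be a dual pair of graded connected Hopf algebras, with dual bases $(f_\lambda)$ and $(g_\lambda)$. As in [JL1], put $\mathcal E=\sum f_\lambda\otimes g_\lambda$ and $\Delta f_\lambda=\sum f_{\lambda/\mu}\otimes f_\mu$, and define $g_{\lambda/\mu}$ likewise. Let $S$ be the antipode of $H^\vee$, which is bijective.

**Proposition 4.** *For every such pair,*
$$\mathcal E\,(f_{\lambda/\eta}\otimes1)=\sum_{\rho,\mu}f_{\rho/\mu}\otimes g_{\rho/\lambda}\,S^{-1}(g_{\eta/\mu}).$$
*The version in [JL1], with second factor $S(g_{\eta/\mu})g_{\rho/\lambda}$, holds for all $\lambda,\eta$ only if $H^\vee$ is commutative.*

This is a minor addition: the identity is essentially [LLS, Lemma 1] for the opposite algebra. The main new results are Theorems 1–3.

## 2. The leading monomial

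A *beta-set* of $\lambda$ is $X=\{\lambda_i+t-i:1\le i\le t\}$, where $t\ge\ell(\lambda)$. Its *gaps* are the nonnegative integers outside $X$. We have $|\lambda|=\sum_{a\in X}a-\binom t2$.

A partition is *$k$-singular* if some positive part occurs at least $k$ times, and *$k$-regular* otherwise. It is *$k$-restricted* if $\lambda_i-\lambda_{i+1}<k$ for all $i$.

Choose $t$ so large that $X\supseteq\{0,\dots,k-1\}$. Let $g_1<\dots<g_k$ be the first gaps in the $k$ residue classes modulo $k$. Let $J\lambda$ be the partition with beta-set
$$X^+=X\cup\{g_1,\dots,g_{k-1}\}.$$
This operator is in the spirit of Xu's operator for the Mullineux map [Xu].

**Proposition 5.** *The lexicographically largest monomial of $\mathfrak s_\lambda$ is $x^\gamma$, where $\gamma_j=|J^{j-1}\lambda|-|J^j\lambda|$. If $\lambda$ is $k$-singular, then $\gamma$ is not $k$-restricted.*

*Proof.* The coproduct and the Jacobi–Trudi formula give
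$$\mathfrak s_\lambda=\sum_\nu \det\bigl([0\le a-b<k]\bigr)_{a\in X,\,b\in Y}\;x_1^{|\lambda|-|\nu|}\,\mathfrak s_\nu(x_2,x_3,\dots). \tag{2}$$
Here $Y$ is the $t$-element beta-set of $\nu$, and $[\,\cdot\,]$ is $1$ or $0$ according as the statement is true or false.

These determinants are the Plücker coordinates of the $t$-dimensional space
$$\Pi=\bigl\{(c_b+c_{b+1}+\dots+c_{b+k-1})_{b\ge0}: c\text{ is supported on }X\bigr\}.$$
Among the nonzero coordinates, exactly one minimises $\sum_{b\in Y}b$, namely the pivot set of the echelon form of $\Pi$.

Let $\Pi_b$ be the subspace whose coordinates $0,\dots,b-1$ vanish. For $b\ge1$, this condition says that $c$ is $k$-periodic on $[0,b+k-2]$ and has sum zero over a period. On this interval, $c$ can be nonzero in the class of $g_i$ only when $g_i\ge b+k-1$. Therefore
$$\begin{aligned}\dim\Pi_b&=\#\{a\in X:a\ge b+k-1\}+\max\bigl(0,\ \#\{i:g_i\ge b+k-1\}-1\bigr)\\&=\#\{a\in X^+:a\ge b+k-1\}.\end{aligned}$$
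The last expression is also correct for $b=0$. So the pivot set is $\{a-k+1:a\in X^+,\ a\ge k-1\}$, which is a beta-set of $J\lambda$.

Since $\mathfrak s_{J\lambda}\ne0$, the highest power of $x_1$ in (2) comes from $\nu=J\lambda$ alone. If $\lambda\ne\varnothing$, this power is positive, because $\mathfrak s_\lambda$ is symmetric and nonconstant. The first assertion follows by induction.

Let $g_1^+<\dots<g_k^+$ be the first gaps of $X^+$ in the residue classes. The formula for $|\lambda|$ gives
$$\gamma_1-\gamma_2=\sum_{i<k}g_i^+-\sum_{i<k}g_i-(k-1)^2. \tag{3}$$

Suppose $\lambda$ is $k$-singular. Then there is a gap $g$ with $g+1,\dots,g+k\in X$. If $g\notin X^+$, then $J\lambda$ is $k$-singular and we finish by induction.

Otherwise $g=g_j$ for some $j<k$, and hence $g_k\ge g_j+k+1$. In passing to $X^+$, the first gap in the class of $g_i$ rises by at least $k$ for $i<k$, and by at least $2k$ for $i=j$. It is unchanged for $i=k$. The sum $\sum_{i<k}g_i^+$ omits one class, so it exceeds $\sum_{i<k}g_i$ by at least

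* $k^2$, if the class of $g_k$ is omitted;
* $k(k-2)+(g_k-g_j)$, if the class of $g_j$ is omitted;
* $k(k-1)+(g_k-g_i)$, if the class of another $g_i$ is omitted.

Each bound is at least $k(k-1)+1$. By (3), $\gamma_1-\gamma_2\ge k$. ∎

## 3. Proof of Theorem 1

Let $\mathcal H$ be the Hecke algebra of $\mathfrak S_d$ over $K$, with $(T_i-q)(T_i+1)=0$. It is self-injective. For a weak composition $\beta$ of $d$ with $n$ parts, put
$$c_\beta=\sum_{w\in\mathfrak S_\beta}T_w,\qquad M^\beta=c_\beta\mathcal H.$$
Then $\mathcal S=S_q(n,d)=\operatorname{End}_{\mathcal H}(\bigoplus_\beta M^\beta)$. Let $1_\beta$ be the projection onto $M^\beta$, and put $e=1_{(1^d)}$, so that $e\mathcal Se=\mathcal H$. The character of a right $\mathcal S$-module $L$ is $\sum_\beta\dim(L1_\beta)x^\beta$. Since $n\ge d$, we regard it as an element of $\Lambda$.

We use the following published facts.

**(F1)** [Mat, Chapters 2–4] The Weyl module $\Delta(\lambda)$ has character $s_\lambda$, and $\Delta(\lambda)e$ is the Specht module, up to duality. The absolutely simple module $L(\mu)$ has highest weight $\mu$. Its projective cover $P(\mu)$ has character
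$$y_\mu=\sum_\lambda[\Delta(\lambda):L(\mu)]\,s_\lambda .$$
Thus the $y_\mu$ form the dual basis to the characters $l_\mu$ of the $L(\mu)$. Moreover, $L(\mu)e\ne0$ exactly when $\mu$ is $k$-restricted, and these modules $L(\mu)e$ are the simple $\mathcal H$-modules.

**(F2)** [JM, §4; Mat, Chapter 5] The following are equivalent: $\lambda$ is $(k,p)$-Carter; $\Delta(\lambda')$ is simple; $\lambda$ is $k$-regular and $\Delta(\lambda)e$ is simple.

**(F3)** [Do, §4.2] The indecomposable tilting module of highest weight $\lambda'$ has character $\omega(y_\lambda)$.

Put $Y^\mu=P(\mu)e$. These are the Young modules, so
$$M^\alpha\cong\bigoplus_\mu (Y^\mu)^{\oplus\dim L(\mu)1_\alpha},\qquad P(\mu)1_\beta\cong\operatorname{Hom}_{\mathcal H}(M^\beta,Y^\mu).$$
For an $\mathcal H$-module $M$, define
$$\Psi(M)=\sum_{\beta\vdash d}\dim(Mc_\beta)\,m_\beta .$$
This is additive on direct sums.

**Lemma 6.** *We have $\Psi(Y^\mu)=\Theta(y_\mu)$ for all $\mu$. If $\mu$ is $k$-restricted, then $\Psi(L(\mu)e)=l_\mu$ and $\Theta(y_\mu)=y_\mu$.*

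*Proof.* Double cosets $\mathfrak S_\alpha w\mathfrak S_\beta$ correspond to nonnegative integer matrices $(a_{ij})$ with row sums $\alpha$ and column sums $\beta$. Up to a power of $q$,
$$c_\alpha T_wc_\beta=\prod_{i,j}[a_{ij}]_q!\sum_{y\in\mathfrak S_\alpha w\mathfrak S_\beta}T_y .$$
This is nonzero exactly when all $a_{ij}<k$. Hence $\Psi(M^\alpha)=\prod_i\mathfrak h_{\alpha_i}=\Theta(h_\alpha)$. By duality, $h_\alpha=\sum_\mu\dim(L(\mu)1_\alpha)\,y_\mu$. The matrix of these coefficients is unitriangular, so $\Psi(Y^\mu)=\Theta(y_\mu)$.

Now let $\mu$ be restricted, and put $L=L(\mu)$. Let $\iota:M^\beta\to\mathcal H$ be the inclusion, and let $\pi:\mathcal H\to M^\beta$ be left multiplication by $c_\beta$. Then $\iota\pi=c_\beta$ and $1_\beta\mathcal Se=\pi\mathcal H$. Self-injectivity gives $e\mathcal S1_\beta=\mathcal H\iota$.

Since $L=Le\mathcal S$, we have $L1_\beta=Le\iota$. So $v\mapsto v\pi$ maps $L1_\beta$ onto $Lec_\beta$. If $v\pi=0$, then $v\mathcal Se=0$, so $v\mathcal S\ne L$ and $v=0$. Therefore $\Psi(Le)=l_\mu$.

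Finally, $Y^\mu$ is a summand of $M^{(1^d)}=\mathcal H$, so it is injective. Hence $\operatorname{Hom}_{\mathcal H}(c_\beta\mathcal H,Y^\mu)\cong Y^\mu c_\beta$, which says that $y_\mu=\Psi(Y^\mu)$. ∎

*Sufficiency.* Let $\lambda$ be $(k,p)$-Carter. By (F2), $\Delta(\lambda')$ is simple, hence tilting. By (F3), $y_\lambda=s_\lambda$, so $P(\lambda)=\Delta(\lambda)$. Then $Y^\lambda=\Delta(\lambda)e$ is simple by (F2), say $Y^\lambda\cong L(\mu)e$. Lemma 6 gives $\mathfrak s_\lambda=\Psi(Y^\lambda)=l_\mu$.

*Necessity.* Suppose $\Theta(F)=l_\mu$. Then
$$\dim L(\mu)e=\langle\Theta F,p_1^d\rangle=\langle F,p_1^d\rangle>0,$$
so $\mu$ is restricted. By Lemma 6, $\langle F,y_\mu\rangle=\langle\Theta F,y_\mu\rangle=1$. Hence $L(\mu)$ is a composition factor of $\Delta(\lambda)$ for some summand $s_\lambda$ of $F$. This gives
$$\langle F,p_1^d\rangle=\dim L(\mu)e\le\dim\Delta(\lambda)e=\langle s_\lambda,p_1^d\rangle\le\langle F,p_1^d\rangle .$$
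Equality holds throughout, so $F=s_\lambda$ and $\Delta(\lambda)e$ is simple.

The leading monomial of $\mathfrak s_\lambda=l_\mu$ is $x^\mu$, and $\mu$ is restricted. By Proposition 5, $\lambda$ is $k$-regular. By (F2), it is $(k,p)$-Carter. ∎

## 4. Equivalence of (a), (b) and (c)

**(b) ⇔ (c) for $k\ge3$.** Clearly (b) implies (c). Assume (c), and let $\det T_0=1$. The function
$$G(t)=\tau_D\bigl(\exp(\textstyle\sum_r t_rZ^r)\,T_0\bigr)$$
is a polynomial in finitely many $t_r$. Condition (c) says that $G((1-k)t)=G(t)$, so $G$ is constant. Every $T$ has the form $(\det T)^{1/k}T_0$, and (b) follows.

**Reduction to connected diagrams.** The matrix defining $\tau_D$ is block triangular, so $\tau_D$ is the product of the corresponding minors for the components of $D$. Along a curve $\exp(s\phi)T$ with $\phi\in Z\mathbb C[[Z]]$, each factor is a polynomial in $s$. If the product is a nonzero constant, then so is each factor. Since $\tau_D\not\equiv0$ by (1), condition (b) holds for $D$ exactly when it holds for each component.

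Translating a connected diagram shifts all matrix indices by a constant, which does not affect (b). So write a connected diagram as $\lambda/\mu$ with $\ell$ rows, all nonempty, and $\mu_\ell=0$. Put
$$A=\{\lambda_i+\ell-i\},\qquad B=\{\mu_i+\ell-i\},\qquad N=\max A.$$
Then $0\in B\setminus A$ and $N\in A\setminus B$, and we may replace $\tau_D$ by $\tau(T)=\det T_{A,B}$.

Rotation replaces $(A,B)$ by $(N-B,N-A)$. Equivalently, it replaces $T$ by $T^\dagger$, where $T^\dagger_{a,b}=T_{N-b,N-a}$. Since $(fT)^\dagger=fT^\dagger$, rotation does not affect (b).

Call $X\subset\mathbb Z_{\ge0}$ *closed* if $a\in X$ and $a\ge k$ imply $a-k\in X$. Closed sets are exactly the beta-sets of $k$-cores.

**(a) ⇒ (b).** Consider $\kappa/\nu$ with $\kappa$ a $k$-core. Row $a$ of $fT$ is row $a$ of $T$ plus a combination of rows $a-k,a-2k,\dots$. If $a$ indexes a row of the minor, then each of these rows either belongs to the minor or vanishes on its columns. So the minor is unchanged.

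The converse is the main step.

**Proposition 7.** *If a connected diagram satisfies (b), then $A$ or $N-B$ is closed.*

*Proof.* If $k>N$, then $A$ is closed. So assume $k\le N$.

*Step 1: an invariant Schur complement.* Put $\tau^\circ(T)=\det T_{A\setminus\{N\},\,B\setminus\{0\}}$. When $T$ is multiplication by $\sum h_rz^r$, this is the skew Schur function of
$$(\lambda_2-1,\dots,\lambda_\ell-1)/(\mu_1,\dots,\mu_{\ell-1}).$$
It is nonzero, because connectedness gives $\lambda_{i+1}>\mu_i$.

Let $E$ be the periodic matrix with entries $1$ at $(N+rk,rk)$ for $r\in\mathbb Z$, and $0$ elsewhere. Then $\tau(T+sE)=\tau(T)\pm s\tau^\circ(T)$. Also $f(T+sE)$ and $fT+sE$ agree on $[0,N]^2$. Hence $\tau^\circ$ is $\mathcal C$-invariant.

If $k=N$, then $(1+Z)T$ and $T+E$ agree on $[0,N]^2$, which contradicts (b). Thus $k<N$.

Let $R=\mathbb C[z]/(z^N)$, and let $R_0$ be the subalgebra generated by $Z$. Define subspaces of $R$ by
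$$\begin{aligned}U&=\langle z^b:b\in B\rangle,& V&=\langle z^c:0\le c<N,\ c\notin A\rangle,\\ W&=\langle z^{N-a}:a\in A\rangle,& W'&=\langle z^{N-c}:0<c\le N,\ c\notin B\rangle.\end{aligned}$$
If $\tau^\circ(T)\ne0$, there are unique $u\in U$ and $w\in W$ with constant term $1$ such that, in $R$,
$$v:=Tu\in V,\qquad w':=T^\dagger w\in W'.$$
Indeed, each condition is a square linear system with determinant $\pm\tau^\circ(T)$. Rotation interchanges $(u,v)$ and $(w,w')$.

Regard $u$ and $w$ as polynomials of degree less than $N$. Cramer's rule gives
$$\rho(T):=[z^N](w\cdot Tu)=[z^N]Tu=\pm\tau(T)/\tau^\circ(T).$$
So $\rho$ is $\mathcal C$-invariant. Its derivative in a direction $\dot T$ is
$$\dot\rho=[z^N](w\cdot\dot Tu). \tag{4}$$
The other two terms of the product rule are $[z^N](\dot w\cdot Tu)$ and $[z^N](T^\dagger w\cdot\dot u)$. They vanish because $\dot w\in W$ and $\dot u\in U$ have constant term zero.

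*Step 2: the effect of $f\in\mathcal C$.* Let $\tilde u,\tilde v,\tilde w,\tilde w'$ be the vectors attached to $fT$. Let $\pi_i$ be the projection onto the monomials with exponent congruent to $i$ modulo $k$. For $\xi=z^j\pi_i$ with $1\le j\le N$, we have
$$\rho\bigl((1+s\xi)fT\bigr)=\rho\bigl((1+s\xi)T\bigr).$$
Differentiating at $s=0$ by (4), and letting $j$ vary, gives
$$\tilde w\cdot\pi_i\tilde v=w\cdot\pi_iv\quad\text{in }R,\text{ for every }i.$$
Put $F=\pi_0\tilde v/\pi_0v\in1+ZR_0$. The case $i=0$ gives $\tilde w=F^{-1}w$. Summing over $i$ gives $\tilde w\tilde v=wv$. Therefore
$$\tilde v=Fv,\qquad\tilde w=F^{-1}w,\qquad\tilde w'=fF^{-1}w'. \tag{5}$$

*Step 3: inversion.* Consider the linear subspaces
$$I_v=\{G\in R_0:Gv\in V\},\qquad I_w=\{G\in R_0:Gw\in W\}.$$
Both contain $1$. We claim that if $G\in1+ZR_0$ lies in one of them, then $G^{-1}$ lies in the other.

If $G\in I_v$, choose $f$ lifting $G$. Then $fTu\in V$, so uniqueness gives $\tilde u=u$ and $\tilde v=Gv$. By (5), $G^{-1}w=\tilde w\in W$.

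If $G\in I_w$, choose $f$ lifting $G^{-1}$. Then $(fT)^\dagger(Gw)=w'$, so uniqueness gives $\tilde w=Gw$. By (5), $G^{-1}v=\tilde v\in V$. This proves the claim.

Now let $\phi\in I_v\cap ZR_0$. Then $(1-s\phi)^{-1}=\sum_js^j\phi^j$ lies in $I_w$ for all $s$, so every power of $\phi$ lies in $I_w$. In particular $\phi\in I_w$, and the same argument puts every power of $\phi$ in $I_v$. If the coefficient of $Z$ in $\phi$ is nonzero, then $\phi$ generates $R_0$. In that case $Zv\in V$ and $Zw\in W$.

Take $f=1+Z$ in (5). At least one of $F$ and $fF^{-1}$ has a nonzero coefficient of $Z$. In the first case, apply the previous paragraph to $\phi=F-1$. In the second case, apply it to $fF^{-1}-1$ and the rotated diagram. We conclude that every $T$ with $\tau^\circ(T)\ne0$ satisfies
$$(Zv\in V\text{ and }Zw\in W)\quad\text{or}\quad(Zw'\in W'\text{ and }Zu\in U). \tag{6}$$

*Step 4: choice of $T$.* For arbitrary $u\in U$ and $v\in V$ with constant term $1$, let $T$ be multiplication by the power series $v/u$. Then $\tau^\circ(v/u)$ is a polynomial in the coefficients of $u$ and $v$.

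This polynomial is nonzero. Indeed, by Step 1 some power series $h$ has $\tau^\circ(h)\ne0$. Its vectors satisfy $h\equiv v/u\pmod{z^N}$, and $\tau^\circ(h)$ depends only on $h$ modulo $z^N$.

So we can choose $u$ and $v$ with $\tau^\circ(v/u)\ne0$ and with all their permitted coefficients nonzero. By uniqueness, they are the vectors attached to $T=v/u$.

Suppose the first alternative in (6) holds. Then $Zv\in V$ shows that $c\notin A$ implies $c+k\notin A$ for $0\le c<N-k$. Also $Zw\in W$ shows that $N-k\in A$. Hence $A$ is closed.

Suppose the second holds. Then $Zu\in U$ shows that $b\in B$ implies $b+k\in B$ for $b<N-k$. Also $Zw'\in W'$ shows that $N-k\notin B$. Hence $N-B$ is closed. ∎

This proves (b) ⇒ (a).

## 5. Projective skew Specht modules

Let $k=p$ be prime. A lattice over $\mathbb Z_p\mathfrak S_n$ is projective exactly when its reduction over a field of characteristic $p$ is projective. So we work over $\mathbb Z_p$.

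The skew Specht module $S^D$ of James and Peel [JP] is generated by a polytabloid of shape $D$. It is a lattice, compatible with base change, with Frobenius characteristic $s_D$. By its definition, it is unchanged by translating or rotating $D$, and it is induced from the modules of the components of $D$.

We use one further fact ([JP, Theorem 3.1]; over any commutative ring it is the multilinear part of [ABW, Theorem II.4.11]). If $|\lambda|=m+n$, then the restriction of $S^\lambda$ to $\mathfrak S_m\times\mathfrak S_n$ has a filtration with factors $S^\nu\otimes S^{\lambda/\nu}$, one for each $\nu\subseteq\lambda$ of size $m$.

These factors are torsion-free, and over $\mathbb Q_p$ they have distinct $\mathfrak S_m$-types. So the factor $M=S^\mu\otimes S^{\lambda/\mu}$ equals $\Phi(S^\lambda)$, where
$$\Phi(P)=(P\cap\epsilon P_{\mathbb Q_p})/(P\cap\epsilon'P_{\mathbb Q_p})$$
for suitable central idempotents $\epsilon'\le\epsilon$ of $\mathbb Q_p\mathfrak S_m$. As an $\mathfrak S_n$-module, $M$ is a direct sum of copies of $S^{\lambda/\mu}$.

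**(a) ⇒ (d).** It suffices to treat $\lambda/\mu$ with $\lambda$ a $p$-core. Then $S^\lambda$ lies in a block of defect zero, so it is projective over $\mathfrak S_m\times\mathfrak S_n$. The functor $\Phi$ is additive. It sends $\mathbb Z_p\mathfrak S_m\otimes\mathbb Z_p\mathfrak S_n$ to a free $\mathbb Z_p\mathfrak S_n$-module. Hence $M$ is projective over $\mathfrak S_n$, and so is $S^{\lambda/\mu}$.

**(d) ⇒ (b).** Let $D=\lambda/\mu$ with $S^D$ projective. Let $E_i$ be the operator on $\Lambda$ sending $s_\nu$ to the sum of the Schur functions obtained by adding a box of content congruent to $i$ modulo $p$.

The Jucys–Murphy elements $L_{m+1},\dots,L_{m+j}$ are integral and commute with $\mathfrak S_m$. So they act on $M$. They commute with each other and with the group $\mathfrak S_{n-j}$ on the last $n-j$ letters. Their eigenvalues modulo $p$ therefore split $M$ into $\mathbb Z_p\mathfrak S_{n-j}$-summands $M_{\mathbf i}$, indexed by $\mathbf i\in(\mathbb Z/p)^j$. Each summand is projective.

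By Young's seminormal form, the characteristic of $M_{\mathbf i}$ is
$$\operatorname{rank}(S^\mu)\sum_\nu\langle E_{i_j}\cdots E_{i_1}s_\mu,s_\nu\rangle\,s_{\lambda/\nu}.$$
Projective characters vanish on $p$-singular classes. Hence
$$\langle s_\lambda,\ p_{rk}\,G\cdot E_{i_j}\cdots E_{i_1}s_\mu\rangle=0\qquad(r\ge1,\ G\in\Lambda,\ j\ge0). \tag{7}$$

We now use the standard wedge model of the Fock space. Let $\ell=\ell(\lambda)$. The space
$$\textstyle\bigwedge^\ell\bigl(z^{-\ell}\mathbb C[[z]]/z^{\lambda_1}\mathbb C[[z]]\bigr)$$
has basis $|\nu\rangle=z^{\nu_1-1}\wedge\dots\wedge z^{\nu_\ell-\ell}$, indexed by the partitions in the $\ell\times\lambda_1$ rectangle. We identify it with a quotient of $\Lambda$ by $s_\nu\mapsto|\nu\rangle$. Then $\tau_D(T)=\langle\lambda|T|\mu\rangle$.

The group $\mathcal N$ acts through a unipotent group whose Lie algebra is spanned by the elements $z^j\pi_i$ with $j\ge1$. In this Lie algebra, $z\pi_{i-1}$ acts as $E_i$. The central element $Z^r$ acts as multiplication by $p_{rk}$, by the Murnaghan–Nakayama rule.

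These elements generate the Lie algebra. This follows by induction on $j$ from $\sum_i\pi_i=1$ and
$$[z\pi_{i+j},\,z^j\pi_i]=\begin{cases}z^{j+1}\pi_i&k\nmid j+1,\\ z^{j+1}(\pi_i-\pi_{i-1})&k\mid j+1.\end{cases}$$
So every $T\in\mathcal N$ acts as a polynomial in the $E_i$ and the central operators $p_{rk}$. By (7),
$$\frac{d}{ds}\,\tau_D(e^{sZ^r}T)\Big|_{s=0}=\langle\lambda|\,p_{rk}T\,|\mu\rangle=0$$
for all $T$ and $r$. This is (b), and Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

Condition (a) implies $\mathfrak s_D=s_D$ by Theorem 2 and (1).

Since $k\ge3$, the equation $\mathfrak s_D=s_D$ holds exactly when $s_D$, as a polynomial in the power sums, involves no $p_{rk}$. Equivalently, $p_{rk}^\perp s_D=0$ for all $r\ge1$. This property passes to factors, so we may assume that $D$ is connected. Rotation does not change $s_D$.

*Straight shapes.* By the Murnaghan–Nakayama rule, $p_k^\perp s_\lambda$ is a signed sum of distinct Schur functions, one for each removable $k$-ribbon. It vanishes only if $\lambda$ is a $k$-core.

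*Ribbons.* In the notation of §4, we have $A\setminus\{N\}=B\setminus\{0\}=:C$, and
$$\pm s_D=\sum_{Q\subseteq C}(-1)^{|Q|}h_{\operatorname{co}(Q)},$$
where $\operatorname{co}(Q)$ is the composition of $N$ with partial sums $Q$. The operator $p_k^\perp$ is the derivation $h_j\mapsto h_{j-k}$.

Suppose it kills this sum. If $k>N$, then $A$ is closed. If $k=N$, the result is $1$, a contradiction. So assume $m=N-k\ge1$, and put $\sigma_i=[i\in C]$.

The coefficient of $h_m$ in the result is $1-\sigma_k-\sigma_m$. Rotation interchanges $\sigma_k$ and $\sigma_m$, so we may assume $\sigma_k=0$ and $\sigma_m=1$. The coefficients of the monomials with exactly two factors then sum to
$$\sum_{i=1}^{m-1}\bigl(-\sigma_i-\sigma_{i+k}+\sigma_k\sigma_{i+k}+\sigma_i\sigma_{i+k}+\sigma_i\sigma_m\bigr)=-\sum_{i=1}^{m-1}(1-\sigma_i)\sigma_{i+k}.$$
This must vanish, so every term on the right is zero. Together with $k\notin A$ and $N-k\in A$, this shows that $A$ is closed.

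*The counterexample.* For $D_k=\lambda/\mu$ with $k\ge8$, we have $N=k+7$ and
$$A=\{3,4,6,7,k+2,k+5,k+6,k+7\},\qquad B=\{0,2,4,6,7,k+2,k+4,k+6\}.$$
The set $A$ is not closed, since $k+2\in A$ and $2\notin A$. The set $N-B$ is not closed, since $0\in B$ and $k\notin B$. By Proposition 7 and Theorem 2, $D_k$ fails (a).

Since $N<2k$, we have $p_{rk}^\perp s_{D_k}=0$ for $r\ge2$. The partition $\lambda$ has exactly two removable $k$-ribbons, given by the moves $k+2\mapsto2$ and $k+5\mapsto5$ in $A$. Their heights are $4$ and $3$, and removing them leaves
$$\alpha=(k,k,k,3,3,2,2,2),\qquad\beta=(k,k,k-3,3,3,3,3,3).$$
Each of $\alpha/\mu$ and $\beta/\mu$ has two components, which are the rotations of $(3,2,1)$ and $(2,1)$. Therefore
$$p_k^\perp s_{D_k}=s_{\alpha/\mu}-s_{\beta/\mu}=s_{321}s_{21}-s_{21}s_{321}=0.$$
Hence $\mathfrak s_{D_k}=s_{D_k}$. ∎

## 7. Proof of Proposition 4

The skew Cauchy identity in [JL1, Theorem A] needs no commutativity. It reads
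$$\mathcal E\sum_\sigma f_{\lambda/\sigma}\otimes g_{\mu/\sigma}=\sum_\rho f_{\rho/\mu}\otimes g_{\rho/\lambda}. \tag{8}$$
Multiply on the right by $1\otimes S^{-1}(g_{\eta/\mu})$ and sum over $\mu$. We have $\Delta g_{\eta/\sigma}=\sum_\mu g_{\eta/\mu}\otimes g_{\mu/\sigma}$ and $\sum a_{(2)}S^{-1}(a_{(1)})=\varepsilon(a)$. Hence $\sum_\mu g_{\mu/\sigma}S^{-1}(g_{\eta/\mu})=\delta_{\eta\sigma}$, which proves the formula.

Now suppose that the version in [JL1] holds. Take $\lambda=\varnothing$ and substitute (8). This gives $\sum S(a_{(1)})\,b\,a_{(2)}=\varepsilon(a)b$ for all $a,b\in H^\vee$. Therefore
$$ba=\sum a_{(1)}S(a_{(2)})\,b\,a_{(3)}=ab.$$
∎
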